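\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title{Adic and non-adic families of formal leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
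\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dic}{\mathrm{dic}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Yasuda showed that the closure of the family of formal leaves along a curve through a singular point of a foliation is a non-adic formal scheme if there is no formal separatrix. We determine exactly when this formal scheme is adic. In any codimension, it is adic if and only if the leaves through the curve have bounded volume near the point. In codimension one, it is adic if and only if these leaves are closed near the point. We also settle the codimension one case in which the curve is replaced by the whole variety.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\cF$ be a foliation on a smooth complex variety $X$, and $C$ a curve which passes through a singular point $o$ and is not contained in the singular locus. The formal leaves through the other points of $C$ form an adic formal scheme. Yasuda \cite[\S 7]{Yasuda} studied its closure $L_C$ in codimension one. He proved that if $L_C$ is adic, then its fiber over $o$ is a formal separatrix \cite[Th.\ 7.4]{Yasuda}. Jouanolou's foliations of $\CC^3$ without separatrix \cite{Jouanolou} then give non-adic formal schemes \cite[Cor.\ 7.6]{Yasuda}. This condition is necessary but far from sufficient. For instance it gives no example on a surface, where a separatrix always exists \cite{CS}. The purpose of this paper is to find conditions which are both necessary and sufficient.

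We begin by expressing the question in terms of a prime ideal of a power series ring (\S\ref{sec-family}). For a foliation of any codimension, we then prove that $L_C$ is adic at $o$ if and only if the leaves through $C\setminus\{o\}$ have bounded volume in some neighborhood of $o$. In that case they lie in an analytic family, and the fiber over $o$ is {\em convergent}. Otherwise their volumes tend to infinity (Theorem \ref{thm-volume}).

Our main result, Theorem \ref{thm-main}, is that in codimension one the criterion is purely topological:
\begin{center}
$L_C$ is adic at $o$ $\iff$ the leaves through $C\setminus\{o\}$ are closed near $o$.
\end{center}
Here ``closed'' refers to the complement of the singular locus. The dimension of $X$, the singularity and the curve are arbitrary. The fiber over $o$ is a convergent separatrix in the adic case, and the whole formal neighborhood of $o$ in the other. The criterion fails in every codimension greater than one (Example \ref{ex-Osgood}).

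One can also take the closure $L_X$ of Miyaoka's family of all formal leaves \cite{Miyaoka}. The answer is then more rigid. In codimension one, $L_X$ is adic at $o$ if and only if the conormal sheaf of $\cF$ is generated by $g\,df-f\,dg$ for some holomorphic germs $f$ and $g$ (Theorem \ref{thm-X}). For other bases of dimension greater than one we obtain only a necessary condition (Proposition \ref{prop-delta}). In \S\ref{sec-examples} we work out the case of cones, which contains Yasuda's examples, and the linear foliations of the plane.

The closest precedent for Theorem \ref{thm-main} is the theorem of Mattei and Moussu \cite{MM}: a germ with closed leaves and {\em finitely many} separatrices has a holomorphic first integral. We borrow from them the method of gluing first integrals along an exceptional divisor. With infinitely many separatrices there may not even be a meromorphic first integral, as Suzuki showed \cite{Suzuki}. What we add for this case is an algebraic equivalence relation on the dicritical components of a surface section, which records the part of the leaves lying outside the surface. Bounded volume is a hypothesis in the work of Alexander--Verjovsky \cite{AV} and Mart\'\i nez--Verjovsky \cite{MV}; in Theorem \ref{thm-main} it is a conclusion. Rib\'on \cite{Ribon} studies the stability of closed leaves near a compact leaf. The passage from an analytic graph to a first integral, which occurs in Theorem \ref{thm-X}, is close to Brunella's criteria \cite{Brunella} on surfaces. Convergence comes from Gabrielov's rank theorem \cite{Gabrielov,BCR}.

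\begin{conv}
Formal schemes are those of \cite{Yasuda}. Throughout, $X$ is a smooth complex variety of dimension $n$ and $\cF$ is a foliation of rank $r$, $0<r<n$, that is, a saturated involutive subsheaf $T_\cF\subset T_X$. Its singular locus $\Sing\cF$ has codimension at least two. If $r=n-1$, then $\omega$ denotes a local generator of the conormal sheaf. Its coefficients have no common factor.

For a coordinate neighborhood $B$ in the classical topology, $\Lambda_B(p)$ is the leaf through $p$ of the restriction of $\cF$ to $B\setminus\Sing\cF$. We call it {\em closed} if it is closed in $B\setminus \Sing\cF$. In codimension one, the closure of a closed leaf is an analytic hypersurface of $B$ by the Remmert--Stein theorem. A subset of a Riemann surface is {\em null} if its one-dimensional Hausdorff measure is zero, and {\em almost all} means all outside a null set. Images and preimages of null sets under non-constant holomorphic maps are null.
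\end{conv}

\section{The family of formal leaves}\label{sec-family}

In this section, we attach to the family of formal leaves a prime ideal $P$, and read off from it whether the family is adic.

\subsection{Complete stalks}

Let $S$ be a smooth variety of dimension $d\ge1$ and $\gamma:S\to X$ a morphism with $\gamma(S)\not\subset\Sing\cF$. Put $S^\circ:=S\setminus\gamma^{-1}(\Sing\cF)$. By the formal Frobenius theorem, the formal leaves through the points of $\gamma(S^\circ)$ form a closed formal subscheme of the completion of $S^\circ\times X$ along the graph of $\gamma$. It is the union of the infinitesimal neighborhoods $L^{(k)}$ of the graph in it, which are finite and flat over $S^\circ$.

\begin{defn}
We put $L_S:=\varinjlim\overline{L^{(k)}}$, the bar denoting scheme-theoretic closure in $S\times X$. This is the closure in the sense of \cite[\S3.6]{Yasuda}. We say that $L_S$ is {\em adic at} a closed point $s\in S$ if the complete stalk $\hat\cO_{L_S,s}$ is an adic ring.
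\end{defn}

Fix $s$ and put $o:=\gamma(s)$. Take \'etale coordinates $w$ and $x$ centered at $s$ and $o$, and put
\[
u:=x-\gamma(w),\qquad R:=\CC[[w,x]]=\CC[[w]][[u]],\qquad I:=(u).
\]
Let $\KK$ be the fraction field of $\CC[[w]]$. An ideal of $R$ or of $\CC\{w,x\}$ is {\em invariant} if it is stable under the sections of $T_\cF$, acting on the variables $x$.

Choose $v_1,\dots,v_r\in T_{\cF,o}$ which are independent at the general point of $\gamma(S)$, and consider the holomorphic germ
\[
\psi(w,\tau):=\bigl(w,\ \exp(\tau_1v_1)\circ\cdots\circ\exp(\tau_rv_r)(\gamma(w))\bigr).
\]
Its generic rank is $d+r$. The homomorphism $\psi^*:R\to\CC[[w,\tau]]$ extends to a surjection $\KK[[u]]\to\KK[[\tau]]$, whose kernel is the ideal of the formal leaf through the generic point of $S$. We put
\[
J_k:=(\psi^*)^{-1}\bigl((\tau)^k\bigr),\qquad P:=\Ker\psi^*=\bigcap_kJ_k,\qquad \delta:=\dim R/P-d .
\]
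Then $I^k\subset J_k\subset J_1=I$, and $P$ is prime.

\begin{lem}\label{lem-largest}
$P$ is the largest invariant ideal contained in $I$.
\end{lem}

\begin{proof}
It is invariant because the ideal of a formal leaf is. The Taylor coefficients in $\tau$ of $\psi^*F$ are iterated derivatives of $F$ along the $v_i$, restricted to $u=0$. They vanish if $F$ lies in an invariant ideal contained in $I$.
\end{proof}

We recall Chevalley's lemma \cite[Lem.\ 7]{Chevalley}. If $(\fa_k)$ is a decreasing sequence of ideals in a complete Noetherian local ring and $\fa=\bigcap\fa_k$, then for every $N$ we have $\fa_k\subset\fa+\fm^N$ for $k\gg0$. It follows that for every ideal $\fb\subset R$,
\begin{equation}\label{eq-Chevalley}
\bigcap_k(J_k+\fb)=P+\fb .
\end{equation}

\begin{lem}\label{lem-adic}
$L_S$ is adic at $s$ if and only if for every $m$ there is $k$ with $J_k\subset P+I^m$.
\end{lem}

\begin{proof}
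Put $R':=\cO_{S,s}[[u]]$, $I':=I\cap R'$ and $J'_k:=J_k\cap R'$. The complete stalk is $A=\varprojlim R'/J'_k$. The map $R'/I'^m\to R/I^m$ is faithfully flat for every $m$, and $J_k=J'_kR$. By \eqref{eq-Chevalley}, the stated condition therefore means that for every $m$ the sequence $(J'_k+I'^m)_k$ is stationary.

Suppose that $A$ is adic, and let $\fa$ be the kernel of $A\to\cO_{S,s}$. It contains every ideal of definition, so $\fa^m$ is open. Hence for some $k$ we have $J'_k\subset J'_l+I'^m$ for all $l\ge k$. Conversely, suppose that the sequences are stationary, with final values $Q_m$. The families $(Q_m)$ and $(J'_k)$ are cofinal in each other, and $Q_m=Q_{m+1}+I'^m$. So $A=\varprojlim R'/Q_m$ is adic by \cite[0, Prop.\ 7.2.7]{EGA}.
\end{proof}

\begin{rem}
Over $S^\circ$ the above sequence is constant from $k=m$ on. Hence if $S$ is a curve, $L_S$ is an adic formal scheme if and only if it is adic at each of the finitely many points of $S\setminus S^\circ$. In the setting of \cite[Prop.\ 7.3]{Yasuda}, this is also equivalent to being locally Noetherian, locally pre-Noetherian, strict or plain.
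\end{rem}

\subsection{Dimension and convergence}

\begin{prop}\label{prop-delta}
We have $\delta\ge r$. If $L_S$ is adic at $s$, then $\delta=r$. The converse holds if $S$ is a curve.
\end{prop}

\begin{proof}
Put $\bar R:=R/P$ and $\fp:=I/P$. As $\bar R$ is a complete local domain, $\bar R_\fp$ has dimension $\delta$, and its completion $\KK[[u]]/P\KK[[u]]$ is reduced. There is a surjection
\begin{equation}\label{eq-surj}
\KK[[u]]/P\KK[[u]]\to\KK[[\tau]],
\end{equation}
so $\delta\ge r$. Its kernel is contained in the ideal generated by $J_k$, for every $k$. In the adic case the kernel is zero by Lemma \ref{lem-adic}, and $\delta=r$.

Suppose that $\delta=r$. By the Frobenius theorem we can write $\KK[[u]]=\KK[[t,z]]$, where $\partial/\partial t_1,\dots,\partial/\partial t_r$ span the foliation. An ideal stable under these derivations is generated by series in $z$ alone. So the source of \eqref{eq-surj} is $D[[t]]$ for a quotient $D$ of $\KK[[z]]$. Being reduced of dimension zero, $D$ equals $\KK$, and \eqref{eq-surj} is bijective. Thus $J_k/P$ is the symbolic power $\fp^{(k)}$.

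If $S$ is a curve, then $\fp^{(m)}/\fp^m$ has finite length. By the Artin--Rees lemma, $\fp^{(m)}\cap\fm^N\subset\fp^m$ for $N\gg0$. By Chevalley's lemma, $\fp^{(k)}\subset\fm^N$ for $k\gg0$. Hence $\fp^{(k)}\subset\fp^m$ for $k\gg0$, and Lemma \ref{lem-adic} applies.
\end{proof}

Gabrielov's theorem \cite{Gabrielov,BCR} states the following. If the generic rank of a holomorphic map germ between manifolds equals the dimension of the formal Zariski closure of its image, then it also equals the dimension of the analytic Zariski closure.

\begin{prop}\label{prop-convergent}
If $\delta=r$, then $P$ is generated by convergent series. In codimension one, $\delta=r$ is equivalent to $P\ne0$, and then $P=(F)$ with $F$ convergent.
\end{prop}

\begin{proof}
By Gabrielov's theorem for $\psi$, the prime ideal $P\cap\CC\{w,x\}$ has dimension $d+r$. Irreducible analytic germs are formally irreducible, so this ideal generates a prime ideal of $R$ of the same dimension, which must be $P$. The second assertion follows since $R$ and $\CC\{w,x\}$ are factorial.
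\end{proof}

\begin{lem}\label{lem-Weierstrass}
Let $G\in\CC\{w,x\}$ generate an invariant ideal, and suppose that $G(w,0)\not\equiv0$. Then, up to a unit, $G=\sum_\beta c_\beta(x)w^\beta$, where the $c_\beta$ are holomorphic first integrals of $\cF$, possibly constant.
\end{lem}

\begin{proof}
We may suppose that $G$ is a Weierstrass polynomial in $w_d$. For $v\in T_{\cF,o}$, the polynomial $vG$ is a multiple of $G$ and has smaller degree. So $vG=0$.
\end{proof}

\section{Families over a curve}\label{sec-curve}

In this section and the next, $S=C$ is a curve with coordinate $w$. By Chevalley's lemma and \eqref{eq-Chevalley}, the fiber of $L_C\to C$ over $s$ is
\begin{equation}\label{eq-fiber}
\varinjlim\Spec R/(J_k+(w))=\Spf R/(P+(w)).
\end{equation}
Since $w\notin P$, the ring on the right has dimension $\delta$. We call this the dimension of the fiber.

\begin{thm}\label{thm-volume}
For a foliation of any rank $r$, the following are equivalent:
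\begin{enumerate}
\item $L_C$ is adic at $s$.
\item The fiber of $L_C$ over $s$ has dimension $r$.
\item The graph of $\gamma$ lies in an irreducible invariant analytic germ $W\subset(C\times X,(s,o))$ of dimension $r+1$.
\item For some neighborhood $B$ of $o$, the volume of $\Lambda_B(\gamma(w))$ is bounded as $w\to0$.
\item For some neighborhood $B$ of $o$ and some sequence $0\ne w_j\to0$, the volumes of the $\Lambda_B(\gamma(w_j))$ are bounded.
\end{enumerate}
When they hold, the fiber over $s$ is the completion of the analytic germ $W_0:=W\cap\{w=0\}$.
\end{thm}

\begin{proof}
$(1)\Leftrightarrow(2)$ is Proposition \ref{prop-delta}. The equivalence $(2)\Leftrightarrow(3)$ and the last assertion follow from Proposition \ref{prop-convergent} and Lemma \ref{lem-largest}.

$(3)\Rightarrow(4)$: The fibers $W_w$ have dimension $r$. For general linear coordinates $x$, all projections of $W$ to $w$ and $r$ of the $x_i$ are finite. By Wirtinger's formula, the volume of $W_w\cap B$ is bounded for small $B$. Being invariant, $W_w$ contains $\Lambda_B(\gamma(w))$.

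$(4)\Rightarrow(5)$ is trivial.

$(5)\Rightarrow(2)$: A leaf of finite volume has only finitely many plaques in a small flow box, so it is closed. We use two theorems of Bishop \cite{Bishop}. First, a pure dimensional analytic subset of $B\setminus\Sing\cF$ of finite volume has analytic closure in $B$. Let $Y_j$ be the closure of $\Lambda_B(\gamma(w_j))$. Second, a sequence of analytic sets of pure dimension $r$ and bounded volume has a subsequence converging to an analytic set of pure dimension $r$. So we may suppose that $Y_j\to Y$, where $o\in Y$.

Choose linear coordinates $x=(x',x'')$, $x'=(x_1,\dots,x_r)$, and a polydisc $\Delta'\times\Delta''\Subset B$ such that $Y$ misses $\bar\Delta'\times\partial\Delta''$. For large $j$, the part of $Y_j$ in this polydisc is a branched cover of $\Delta'$. Its degree is bounded because its volume is. For $i>r$, let $F_{ij}(x',x_i)$ be the monic polynomial in $x_i$ whose roots are the values of $x_i$ on the fiber over $x'$. Its coefficients are bounded independently of $j$. After passing to a subsequence, $F_{ij}$ converges to a monic polynomial $F_i(x',x_i)$.

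Fix $k$. The map $R/I^k\to\CC[[w]][\tau]/(\tau)^k$ induced by $\psi^*$ is given by a matrix $M(w)$ with entries in $\CC\{w\}$. By the Smith normal form, the kernels of $M(w)$ for $w\ne0$ form a vector bundle which extends over $w=0$ as a subbundle. Its fiber there is $(J_k+(w))/(I^k+(w))$. The $(k-1)$-jet of $F_{ij}$ at $\gamma(w_j)$ lies in $\Ker M(w_j)$, since $F_{ij}$ vanishes on the leaf. In the limit we get $F_i\in J_k+(w)$. By \eqref{eq-Chevalley}, the series $F_{r+1},\dots,F_n$ lie in $P+(w)$. Therefore $\delta\le r$.
\end{proof}

\section{Closed leaves in codimension one}\label{sec-closed}

In this section, $r=n-1$ and we prove the main result.

\begin{thm}\label{thm-main}
The following are equivalent:
\begin{enumerate}
\item $L_C$ is adic at $s$.
\item For some neighborhood $B$ of $o$, the leaf $\Lambda_B(\gamma(w))$ is closed for all small $w\ne0$.
\item For some neighborhood $B$ of $o$, the leaf $\Lambda_B(\gamma(w))$ is closed for almost all small $w$.
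\end{enumerate}
If they hold, the fiber of $L_C$ over $s$ is a convergent invariant hypersurface. If they fail, it is $\Spf\hat\cO_{X,o}$.
\end{thm}

Since leaves of finite volume are closed, $(1)\Rightarrow(2)$ follows from Theorem \ref{thm-volume}, and $(2)\Rightarrow(3)$ is trivial. The assertions on the fiber follow from \eqref{eq-fiber} and Proposition \ref{prop-convergent}. For the rest of the section we assume (3) and fix $B$. By Propositions \ref{prop-delta} and \ref{prop-convergent}, it is enough to prove that $P\ne0$.

\subsection{A surface through the curve}

If $\gamma^*\omega=0$, then the points $\gamma(w)$, $w\ne0$, lie on a single closed leaf, and an equation of its closure belongs to $P$. So we suppose that $\gamma^*\omega\ne0$.

We may also suppose that $\gamma$ is an embedding. Indeed, replace $X$ by $C\times X$, the foliation by its pullback and $\gamma$ by its graph. The new ideal $P$ is stable under the derivative in the new variable, so it is generated by series independent of that variable. These lie in the old $P$ by Lemma \ref{lem-largest}.

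\begin{lem}
The germ of $\gamma(C)$ lies on a smooth analytic surface $H$ such that $\omega|_H$ has no zero outside $o$.
\end{lem}

\begin{proof}
Take holomorphic coordinates $(x_1,x')$ with $\gamma(w)=(w,0)$, and write $\omega=a\,dx_1+b\cdot dx'$. Then $a(x_1,0)\not\equiv0$. For $e,e'\in\CC^{n-1}$, consider the surface $(x_1,y)\mapsto(x_1,ye+y^2e')$. The map
\[
(x_1,y,e,e')\mapsto(p,\xi):=\bigl((x_1,ye+y^2e'),\ e+2ye'\bigr)
\]
is a submersion where $y\ne0$. The set $\{a(p)=b(p)\cdot\xi=0\}$ has codimension at least two, since the coefficients of $\omega$ are coprime. So for general $(e,e')$ the pullback of $\omega$ has only isolated zeros in $y\ne0$. It has no zero on $y=0$ near the origin, except possibly the origin. Hence no curve of zeros passes through the origin.
\end{proof}

We shrink $H$ so that $H\subset B$, and use holomorphic coordinates $(x,y,z)$, $z\in\CC^{n-2}$, with $H=\{z=0\}$.

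By Seidenberg's theorem \cite{Seidenberg}, there is a composition of point blow-ups $\pi:\tilde H\to H$ over $o$ with the following properties. The induced foliation $\cG$ has only reduced singularities. The divisor $E=\pi^{-1}(o)$ is the union $E^\inv\cup E^\dic$ of its invariant and non-invariant components. The components of $E^\dic$ are disjoint and everywhere transverse to $\cG$.

We may further suppose that the lift $\tilde\gamma$ of $\gamma$ is transverse to $E^\inv$ at a regular point $c$ of $\cG$. Indeed, let the lift be $\{\eta=0\}$, and let $\cG$ be given by $a\,d\xi+b\,d\eta$ with $m=\ord a(\xi,0)<\infty$. After the blow-ups $\eta=\xi^{m+2}\eta'$, the form becomes $\xi^m(\text{unit}\cdot d\xi+\xi^2b\,d\eta')$. These blow-ups preserve the other properties.

A leaf of $\cG$ which is not contained in $E$ meets $E$ in a discrete set. So the rest of it is mapped into one leaf of $\cF|_B$, which we call its {\em label}.

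\subsection{Labelled discs}

\begin{defn}
A {\em labelled disc} is a germ $T=(\CC,0)$ together with a map to the set of leaves of $\cF|_B$, defined at almost all points near $0$, which has finite fibers. A {\em morphism} of labelled discs is a non-constant holomorphic germ which preserves the label of almost all points.
\end{defn}

The next lemma is essentially the periodicity criterion of \cite{MM}. The construction in its proof goes back to Birkhoff.

\begin{lem}\label{lem-periodic}
Every automorphism $h$ of a labelled disc has finite order.
\end{lem}

\begin{proof}
Let $D$ be a small closed disc, near which $h^{\pm1}$ are defined and injective. Let $A_m$ be the connected component of $0$ in the compact set of those $t$ with $t,h(t),\dots,h^{2m}(t)\in D$. One of the sets $h^j(A_m)$, $0\le j\le2m$, meets $\partial D$, for otherwise $A_m$ would be open. This continuum has $m$ forward iterates or $m$ backward iterates in $D$. Take a Hausdorff limit, and replace $h$ by $h^{-1}$ if necessary. We obtain a continuum $A$ joining $0$ to $\partial D$ with $h^j(A)\subset D$ for all $j\ge0$. It is not null.

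If $h$ has infinite order, each $h^j$, $j\ge1$, has only finitely many fixed points on $A$. Then almost all points of $A$ have an infinite orbit on which the label is defined and constant. This contradicts the finiteness of the fibers.
\end{proof}

\begin{lem}\label{lem-diagram}
Given finitely many labelled discs $T_i$ and finitely many morphisms between them, there are non-constant holomorphic germs $f_i:T_i\to(\CC,0)$ such that $f_j\circ\alpha=f_i$ for each given morphism $\alpha:T_i\to T_j$.
\end{lem}

\begin{proof}
A germ of finite order which is tangent to the identity is the identity. So, by Lemma \ref{lem-periodic}, the derivative embeds the automorphism group of a labelled disc $T$ into the group of roots of unity. Every finitely generated subgroup $G$ is thus finite cyclic, and $T/G$ is a labelled disc. Conversely, every morphism $\alpha:T\to T'$ is the quotient by a finite group $G_\alpha$ of automorphisms.

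Let $\alpha:T\to T'$ and $\beta:T\to T''$ be morphisms. Then $T/\langle G_\alpha,G_\beta\rangle$ is a common quotient of $T'$ and $T''$. We claim that if $T'=T''$, there is a single morphism $\theta$ out of $T'$ with $\theta\alpha=\theta\beta$.

Suppose that $\deg\alpha<\deg\beta$. Every small $t_0\ne0$ starts a sequence with $t_{m+1}\in\beta(\alpha^{-1}(t_m))$ and $0<|t_{m+1}|<|t_m|$. For almost all $t_0$ its terms have the same label, which is impossible. By symmetry, the degrees are equal. Then $G_\alpha=G_\beta$, as they are subgroups of the same order in a cyclic group. So $\beta=h\alpha$ for an automorphism $h$ of $T'$, and we take $\theta:T'\to T'/\langle h\rangle$.

Now add the given morphisms one at a time, keeping one common quotient for each connected component of the diagram built so far. A morphism which joins two components is handled by the first construction, and any other by the claim.
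\end{proof}

\subsection{Good points}

Suppose that near $p\in E$ the foliation $\cG$ has a first integral $g_p=\xi^a\eta^b$, in suitable coordinates centered at $p$, with coprime integers $a,b\ge0$. At a regular point this holds with $(a,b)=(1,0)$. For small $t\ne0$ the fiber $g_p^{-1}(t)$ in a polydisc is connected, so it has a label.

\begin{defn}
The point $p$ is {\em good} if it has such a first integral, and the label of $g_p^{-1}(t)$ is closed for almost all small $t$.
\end{defn}

For a good point $p$, the target $T_p$ of $g_p$, with these closed labels, is a labelled disc. Indeed, if $\Lambda$ is closed, the strict transform of $\bar\Lambda\cap H$ is an invariant analytic curve, and it meets a compact transversal in a finite set. By assumption (3), the point $c$ is good.

\begin{lem}\label{lem-propagate}
If a connected component of $E^\inv$ contains a good point, then all its points are good.
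\end{lem}

\begin{proof}
Goodness is an open condition on $E^\inv$, and flow boxes propagate it along the regular part of each irreducible component. It remains to consider a singular point $p$ on a component $D$ whose nearby points are good. The holonomy $h$ of $D$ around $p$ is an automorphism of a labelled disc, so it has finite order.

Suppose that both eigenvalues at $p$ are nonzero. Their ratio is rational, since $h'(0)$ is a root of unity, and negative, since $p$ is reduced. Such a singularity is linearizable if the holonomy of one separatrix is linearizable \cite{MM}. So we get a first integral $g_p=\xi^a\eta^b$. All its small fibers meet a transversal to $D$ near $p$, and hence $p$ is good.

Suppose that $p$ is a saddle-node. The holonomy of its strong separatrix is tangent to the identity and is not the identity \cite{MR}. So $D$ is the weak separatrix. By Dulac's normal form \cite{MR}, there are coordinates in which $D=\{\eta=0\}$ and $\cG$ is
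\[
\xi^{m+1}d\eta=\eta\,U(\xi,\eta)\,d\xi,\qquad m\ge1,\quad U(0,0)=1 .
\]
Choose a small $\xi_0>0$, and a small $\eta_0\ne0$ such that the leaf through $(\xi_0,\eta_0)$ has a closed label $\Lambda$. When $\xi$ decreases to $0$ along the real axis, $\eta$ stays nonzero and tends to $0$ on this leaf. The resulting path lies in the strict transform of $\bar\Lambda\cap H$. This curve therefore has a branch at $p$ different from both axes. But a reduced singularity has only two separatrices, a contradiction.
\end{proof}

\subsection{An equivalence relation on the dicritical components}

Fix a countable algebraically closed field $k_0\subset\CC$ which contains the Taylor coefficients of $\omega$ and over which the blow-ups are defined. A point of a variety over $k_0$ is called {\em generic} if it is not a $k_0$-point. The group $\Aut(\CC/k_0)$ acts transitively on the generic points of an irreducible curve over $k_0$. It acts on formal series through their coefficients, and fixes $\omega$.

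For a generic $e\in E^\dic$, let $\Gamma_e\subset H$ be the image of the germ of leaf at $e$. As a formal curve, it depends equivariantly on $e$.

By a {\em formal separatrix} we now mean an irreducible invariant formal hypersurface of $X$ at $o$. We need two facts about them. First, two distinct ones meet only inside $\Sing\cF$. Indeed, the components of their intersection are invariant and have dimension $n-2$, whereas an invariant formal subvariety not contained in $\Sing\cF$ carries $n-1$ independent derivations. So a formal curve in $H$ lies on at most one formal separatrix. Second, no formal separatrix contains $H$. Its equation would lie in $P$ by Lemma \ref{lem-largest}, while $\psi$ followed by the projection to $X$ has generic rank $n$.

Let $E'$ be the union of those components of $E^\dic$ such that for one, and hence every, generic point $e$, the curve $\Gamma_e$ lies on a formal separatrix. We denote this separatrix by $Y_e$.

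\begin{lem}\label{lem-relation}
There is an algebraic curve $Q\subset E'\times E'$, with both projections finite, which is an equivalence relation and satisfies
\[
Y_e\cap H=\bigcup_{(e,e')\in Q}\Gamma_{e'}
\]
for every generic $e\in E'$. All the points $e'$ in this union are generic.
\end{lem}

\begin{proof}
The curve $Y_e\cap H$ has finitely many branches, each invariant by $\cF|_H$. Suppose that the strict transform of one of them passes through a $k_0$-point of $E$. At any point of $E$ there is at most one invariant formal branch not contained in $E$, so this branch is fixed by $\Aut(\CC/k_0)$. By uniqueness, $Y_e$ is fixed as well. Then it contains the infinitely many conjugates of $\Gamma_e$, which is impossible. Hence every branch is $\Gamma_{e'}$ for a generic point $e'$, and then $e'\in E'$ and $Y_{e'}=Y_e$.

Thus $Y_e=Y_{e'}$ is an $\Aut(\CC/k_0)$-invariant equivalence relation with finite classes on the generic points of $E'$. If $Y_e=Y_{e'}$, then $e'$ has a finite orbit under $\Aut(\CC/k_0(e))$, so it is algebraic over $k_0(e)$. The orbit of the pair $(e,e')$ is therefore the set of generic points of an irreducible curve over $k_0$, finite over both factors. There are finitely many such orbits. Let $Q$ be the union of these curves.

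It is reflexive and symmetric. The projections are open on each local branch of $Q$. So any $(e_1,e_2),(e_2,e_3)\in Q$ can be approximated by two generic pairs of $Q$ with a common middle term. As $Q$ is closed, $(e_1,e_3)\in Q$.
\end{proof}

\begin{lem}\label{lem-transfer}
Let $e\in E^\dic$ be good. Then $e\in E'$, and $Y_{e_1}$ is convergent for almost all $e_1\in E^\dic$ near $e$. If $(e,e')\in Q$, then $e'$ is good, and the normalization of each branch of $Q$ at $(e,e')$ is a labelled disc whose projections to $T_e$ and $T_{e'}$ are morphisms.
\end{lem}

\begin{proof}
We identify $T_e$ with the germ of $E^\dic$ at $e$. Almost every $e_1$ near $e$ is generic and has a closed label $\Lambda$. Then $\Gamma_{e_1}$ lies on an irreducible component of the germ of $\bar\Lambda$ at $o$. This component is formally irreducible, so it is $Y_{e_1}$. If $(e_1,e_2)\in Q$, then $\Gamma_{e_2}\subset\bar\Lambda$, so $e_2$ also has the label $\Lambda$. This gives all the assertions.
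\end{proof}

\subsection{The family on the surface}

Let $K$ be the smallest subset of $E$ which contains $c$, is saturated for $Q$, and contains every connected component of $E^\inv$ that it meets. It is contained in the union of $E^\inv$ and the $Q$-classes of the finitely many points of $E^\inv\cap E'$. So $K$ is the union of some connected components of $E^\inv$ and a finite set. By Lemmas \ref{lem-propagate} and \ref{lem-transfer}, all points of $K$ are good, and $K\cap E^\dic\subset E'$.

\begin{lem}\label{lem-g}
There is a holomorphic first integral $g$ of $\cG$ near $K$, nowhere locally constant and vanishing on $K$, such that $g(e_1)=g(e_2)$ for all $(e_1,e_2)\in Q$ close to $K\times K$.
\end{lem}

\begin{proof}
Triangulate $K$ so that the singular points of $\cG$ and the points of $E^\dic$ in $K$ are vertices. Choose an interior point $m$ on each edge. If $p$ is an end of this edge, the continuation of $g_p$ along it is $\alpha\circ g_m$ for a morphism $\alpha:T_m\to T_p$. Add to these morphisms the two projections of each branch of $Q$ at each of the finitely many points of $Q\cap(K\times K)$.

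Lemma \ref{lem-diagram} gives germs $f_p$ such that the first integrals $f_p\circ g_p$ agree along the edges and satisfy the condition on $Q$. They extend along the open faces, which are simply connected subsets of leaves. A section of a sheaf on the compact set $K$ extends to a neighborhood.
\end{proof}

\begin{prop}\label{prop-surface}
There is an analytic hypersurface $W_H\subset\CC\times H$ near $(0,o)$ with the following properties.
\begin{enumerate}
\item It contains the graph of $\gamma$, and its fibers $W_{H,w}$ are curves invariant by $\cF|_H$.
\item For almost all small $w$, the germ of $W_{H,w}$ at $o$ is $Y_w\cap H$ for a convergent invariant hypersurface germ $Y_w\subset(X,o)$, possibly empty.
\end{enumerate}
\end{prop}

\begin{proof}
The zeros of $g$ on $E^\dic$ are isolated. So $K$ has a relatively compact open neighborhood $N$ such that $g$ is defined near $\bar N$ and $g^{-1}(0)\cap E\cap\bar N=K$. In particular, $g$ does not vanish on $\partial N\cap E$. After shrinking $H$ to a neighborhood $H'$ of $o$, the function $|g|$ has a positive lower bound on $\partial N\cap\pi^{-1}(H')$. Hence, for a small disc $D$,
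\[
\{(w,p)\in D\times(N\cap\pi^{-1}(H')) \mid g(p)=g(\tilde\gamma(w))\}
\]
is a closed hypersurface of $D\times\pi^{-1}(H')$. It has no component inside $D\times E$, because $g\circ\tilde\gamma$ is not constant. By Remmert's proper mapping theorem, its image $W_H\subset D\times H'$ is a hypersurface. It satisfies (1).

For small $w\ne0$, put $\Theta_w:=\{e\in N\cap E\mid g(e)=g(\tilde\gamma(w))\}$. This is a finite subset of $E'$, close to $K$. It is saturated for $Q$, by Lemma \ref{lem-g} and the finiteness of the projections of $Q$. For almost all $w$, all $e\in\Theta_w$ are generic and have convergent $Y_e$, by Lemma \ref{lem-transfer}. The germ of $W_{H,w}$ at $o$ is the union of the $\Gamma_e$, $e\in\Theta_w$. By Lemma \ref{lem-relation}, (2) holds with $Y_w:=\bigcup_{e\in\Theta_w}Y_e$.
\end{proof}

\subsection{Extension to the ambient space}

\begin{proof}[End of the proof of Theorem \ref{thm-main}]
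After a linear change of $(x,y)$, the hypersurface $W_H$ is defined by a reduced Weierstrass polynomial $F_H(w,x,y)$ in $y$, say of degree $m$. We take a small closed bidisc $\{|x|\le\epsilon,\ |y|\le\epsilon'\}$ such that for small $w$ and $|x|\le\epsilon$, all roots satisfy $|y|<\epsilon'$.

At a point $p\in H\setminus\{o\}$, the foliation $\cF$ is given by a holomorphic function $f$ whose restriction to $H$ is a submersion. Since $W_H$ is invariant, near $(w,p)$ it has a reduced equation of the form $\Phi(w,f)=0$. The same equation defines an invariant hypersurface germ in $\CC\times X$, independent of the choices. We call it the {\em thickening} of $W_H$.

The thickenings glue near the compact set $W_H\cap\{w=0,\ |x|=\epsilon\}$. The glued hypersurface is defined by a polynomial
\[
F=y^m+a_1(w,x,z)y^{m-1}+\dots+a_m(w,x,z),\qquad F|_{z=0}=F_H,
\]
whose coefficients are holomorphic for $(w,z)$ in a small polydisc and $|x|$ close to $\epsilon$.

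Fix a small $w$ as in Proposition \ref{prop-surface} (2) for which $F_H(w,\cdot)$ is reduced. The last condition excludes only finitely many values. The fiber at $w$ of the thickening is locally the union of the plaques through $W_{H,w}$. At points of $H\setminus\{o\}$ near $o$, it therefore agrees with $Y_w$. Together they define a hypersurface in a neighborhood in $X$ of the whole closed bidisc, which cuts out the divisor $W_{H,w}$ on $H$. Its monic equation in $y$ shows that the $a_i(w,\cdot,z)$ extend holomorphically to $|x|\le\epsilon$, for $z$ in a neighborhood of $0$ depending on $w$.

The Laurent coefficients
\[
\oint_{|x|=\epsilon}a_i(w,x,z)\,x^l\,dx\qquad(l\ge0)
\]
are holomorphic on the polydisc. For almost all $w$ they vanish near $z=0$, so they vanish identically. Thus $F$ is holomorphic for $|x|\le\epsilon$.

For $v\in T_{\cF}$, the remainder of the Weierstrass division of $vF$ by $F$ vanishes near $|x|=\epsilon$, and so everywhere. Hence $(F)$ is invariant. Finally $F(w,\gamma(w))=F_H(w,\gamma(w))=0$. By Lemma \ref{lem-largest}, $0\ne F\in P$.
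\end{proof}

\section{The family of all formal leaves}\label{sec-X}

In this section, $r=n-1$, $S=X$ and $\gamma$ is the identity. We identify $I/I^2$ with the module of formal one-forms, and call the class of an element of $I$ its {\em linear part}.

\begin{lem}\label{lem-linear}
$L_X$ is adic at $o$ if and only if $P$ contains an element whose linear part is a unit times $\omega$. In this case $P=(F)$ for a convergent element $F$ with that property.
\end{lem}

\begin{proof}
Suppose that $F\in P$ has linear part $\omega$. The associated graded ring of $R/(F)$ for the $I$-adic filtration is $\CC[[w]][u]/(\omega(u))$. The coefficients of $\omega$ being coprime, this ring injects into $\KK[u]/(\omega(u))\cong\KK[\tau]$. By induction on $k$ we get $J_k=(F)+I^k$, and Lemma \ref{lem-adic} applies.

Conversely, suppose that $L_X$ is adic at $o$. By Propositions \ref{prop-delta} and \ref{prop-convergent}, $P=(F)$ with $F$ convergent. The linear part of $F$ annihilates $T_\cF$, so it is $a\omega$ for some series $a$. Take $k$ with $J_k\subset(F)+I^2$, and let $\omega_i$ be a nonzero coefficient of $\omega$. The formal leaf is a graph over the $u_j$, $j\ne i$, with coefficients in $\CC[[w]][1/\omega_i]$. Truncating its equation and clearing denominators, we get an element of $J_k$ with linear part $\omega_i^N\omega$. So $a$ divides a power of each $\omega_i$, and is a unit.
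\end{proof}

\begin{thm}\label{thm-X}
$L_X$ is adic at $o$ if and only if there are holomorphic germs $f,g$ at $o$ such that $g\,df-f\,dg$ is a unit times $\omega$.
\end{thm}

\begin{proof}
If $f/g$ is a meromorphic first integral, with $f$ and $g$ coprime, then each $v\in T_\cF$ multiplies $f$ and $g$ by the same holomorphic function. Hence
\[
\Phi:=g(w)f(x)-f(w)g(x)
\]
generates an invariant ideal and lies in $P$. Its linear part is $g\,df-f\,dg$. This proves the ``if'' part. For the converse, let $F$ be as in Lemma \ref{lem-linear}. It is irreducible, and we have to show that it is some $\Phi$ up to a unit.

{\em Case 1: there is a non-constant holomorphic first integral.} By the factorization theorem of \cite{MM}, the ring of holomorphic first integrals is $\CC\{f\}$ for some $f$ with $f(o)=0$. Since $F$ divides $f(x)-f(w)$, we have $F(w,0)\not\equiv0$. By Lemma \ref{lem-Weierstrass}, we may write $F=\tilde F(w,f(x))$ with a formal series $\tilde F$. As $\tilde F(w,f(w))=0$, the series $f(x)-f(w)$ divides $F$. So we can take $g=1$.

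{\em Case 2: there is none.} Then Lemma \ref{lem-Weierstrass} gives:
\begin{itemize}
\item[$(*)$] if $G\in\CC\{w,x\}$ generates an invariant ideal and $G(w,0)\not\equiv0$, then $G$ is a unit times a function of $w$ alone.
\end{itemize}
Since $F(w,w)=0$, it follows that $F(w,0)\equiv0$.

Let $\cM$ be the field of meromorphic germs in $w$, and $\mu\ge1$ the order of $F$ in $\cM[[x]]$. After a general linear change of $x$, the coefficient $a(w)$ of $x_n^\mu$ in $F$ is nonzero. Weierstrass preparation over the ring $\CC\{w\}[1/a]$ gives
\[
F=UG,\qquad U,G\in\CC\{w\}[1/a][[x]],
\]
where $U$ is a unit and $G$ is a Weierstrass polynomial of degree $\mu$ in $x_n$.

The function $F(w,x)$ vanishes whenever $w$ and $x$ lie on a common plaque. So does its derivative along any $v\in T_\cF$ acting on the variables $w$, and this derivative is therefore in $P$. Thus $vG$ is a multiple of $G$ of smaller degree, and $vG=0$. In other words, the coefficients of $G$ are meromorphic first integrals. (This is the familiar descent of a differential ideal to the field of constants.) They are not all constant. Otherwise $G\in\CC[[x]]$ would divide $F$ in $R$ and so generate $P$, although $G\notin I$.

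We claim that the field of meromorphic first integrals is $\CC(f/g)$ for some coprime $f,g$. Take a non-constant element $f_0/g_0$ in lowest terms. In the present case, $f_0(o)=g_0(o)=0$. Take a smooth surface through $o$, not tangent to $\cF$, on which $f_0$ and $g_0$ stay coprime. After blowing it up, $f_0/g_0$ is non-constant on some exceptional curve $\PP^1$, which is therefore not invariant. Zeros and poles of first integrals are invariant. So restriction to the surface, and then to this curve, embeds the field into $\CC(\PP^1)$. L\"uroth's theorem proves the claim.

With these $f$ and $g$, write $\Phi=FF'$. The order of $\Phi$ in $\cM[[x]]$ is $\nu:=\min(\ord f,\ord g)$. We show that $\mu\ge\nu$. The coefficients of $G$ are rational functions of $f/g$. Choose $t\in\CC$ which is not a pole of any of them, such that $f-tg$ is reduced and has no factor in common with $a$. Only countably many values are excluded. Let $G_t\in\CC[[x]]$ be obtained from $G$ by putting $f/g=t$.

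Let $Y=\{h=0\}$ be an irreducible component of $\{f=tg\}$. It is invariant, so $F$ vanishes near the general point of the diagonal of $Y\times Y$, and hence on all of $Y\times Y$. Restrict the coefficients in the identity $F=UG$ to $Y$. Then $U$ remains a unit, $G$ becomes $G_t$, and $F$ becomes a multiple of $h(x)$. So $h$ divides $G_t$. This holds for each component, so $f-tg$ divides $G_t$, and $\nu\le\ord G_t\le\mu$.

Consequently $F'(w,0)\not\equiv0$. The ideal $(F')$ is invariant, as $(\Phi)$ and $(F)$ are. By $(*)$, we may take $F'$ to be a function of $w$ alone. It divides all the coefficients of $\Phi$ as a series in $x$. Since $f$ and $g$ are linearly independent, it divides both $f(w)$ and $g(w)$. So $F'$ is a unit.
\end{proof}

\section{Consequences and examples}\label{sec-examples}

In this section, we apply the criteria to particular foliations.

\subsection{Cones and separatrices}

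\begin{cor}\label{cor-cone}
Let $\cF$ be the cone in $\CC^n$ over a codimension one foliation $\bar\cF$ of $\PP^{n-1}$, $n\ge3$, and let $o$ be the origin.
\begin{enumerate}
\item If $\gamma^*\omega=0$, for instance if $C$ is a line through $o$, then $L_C$ is adic at $s$ if and only if the leaf of $\bar\cF$ determined by $\gamma$ is algebraic.
\item If $\gamma^*\omega\ne0$, then $L_C$ is adic at $s$ if and only if $\bar\cF$ has a non-constant rational first integral.
\end{enumerate}
\end{cor}

\begin{proof}
In Theorem \ref{thm-main} we may take $B$ to be a ball. The leaves of $\cF|_B$ are the traces on $B$ of the punctured cones over the leaves of $\bar\cF$. By the theorems of Remmert--Stein and Chow, such a leaf is closed if and only if the leaf of $\bar\cF$ is algebraic. This proves (1). In case (2), $\gamma$ meets infinitely many leaves. By the Darboux--Jouanolou theorem \cite{Jouanolou}, a codimension one foliation of projective space with infinitely many algebraic leaves has a rational first integral. The converse is clear.
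\end{proof}

For $n=3$ and $\bar\cF$ without algebraic leaves, (1) gives \cite[Cor.\ 7.6]{Yasuda} for the lines not contained in $\Sing\cF$. More generally, if $\bar\cF$ has any degree and no rational first integral, then $L_C$ is non-adic for all lines through $o$ outside a proper algebraic subset.

\begin{cor}
Let $\cF$ be of codimension one.
\begin{enumerate}
\item If some curve $\gamma$ through $o$ satisfies condition (3) of Theorem \ref{thm-main}, then $\cF$ has a convergent separatrix at $o$.
\item Suppose that $\cF$ has only finitely many convergent separatrices at $o$ and that $\gamma^*\omega\ne0$. Then $L_C$ is adic at $s$ if and only if $\cF$ has a non-constant holomorphic first integral at $o$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) is contained in Theorem \ref{thm-main}. In (2), a first integral $f$ gives the nonzero element $f(x)-f(\gamma(w))$ of $P$. Conversely, let $P=(F)$ with $F\ne0$ convergent. If $F(w,0)\equiv0$, then the equation $h(x)$ of some separatrix divides $F(w,\cdot)$ for uncountably many $w$, and hence divides $F$. Then $h\circ\gamma=0$, contradicting $\gamma^*\omega\ne0$. So Lemma \ref{lem-Weierstrass} applies. The $c_\beta$ are not all constant, since $F(w,\gamma(w))=0$.
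\end{proof}

Unlike the separatrix theorems of Cano--Cerveau \cite{CC} and Cano--Mattei \cite{CM}, part (1) allows dicritical singularities.

\subsection{Examples}

\begin{expl}
Let $X=\CC^2$ and $\omega=x\,dy-\lambda y\,dx$ with $\lambda\ne0$, and let $C$ be the diagonal. Then
\[
L_C\text{ is adic}\iff\lambda\in\QQ,\qquad L_X\text{ is adic at }o\iff\lambda=\pm1 .
\]
Indeed, $\psi(w,\tau)=(w,we^\tau,we^{\lambda\tau})$ for $C$. Separating homogeneous parts, we see that $P\ne0$ if and only if $e^\tau$ and $e^{\lambda\tau}$ are algebraically dependent. As for $L_X$, the linear terms of a form $g\,df-f\,dg$ vanishing at $o$ are closed if $f$ or $g$ is a unit, and are a multiple of $x\,dy-y\,dx$ otherwise. This forces $\lambda=\pm1$, and these values come from $xy$ and $y/x$. In particular, the foliation by the level curves of $xy^2$ already gives a non-adic $L_X$, although $\delta=r$. So the converse in Proposition \ref{prop-delta} does not extend beyond curves.
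\end{expl}

\begin{expl}
Suzuki's foliation $(y^3+y^2-xy)\,dx-(2xy^2+xy-x^2)\,dy$ has closed leaves near the origin but no meromorphic first integral \cite{Suzuki}. So $L_C$ is adic there for every curve $C$, while $L_X$ is not. In particular, closedness of the leaves in Theorem \ref{thm-main} cannot be replaced by the existence of a first integral.
\end{expl}

\begin{expl}\label{ex-Osgood}
On $\CC^3$, consider the foliation generated by $x_1\,\partial/\partial x_2+x_3\,\partial/\partial x_3$. Its leaves are the graphs $\{x_1=a,\ x_3=be^{x_2/a}\}$, $a\ne0$, and punctured lines in $\{x_1=0\}$. All of them are closed. For $\gamma(w)=(w,0,w)$ we have
\[
\psi(w,\tau)=(w,\ w,\ w\tau,\ we^\tau),
\]
which is essentially Osgood's map \cite{Osgood}. No nonzero homogeneous polynomial vanishes at $(1,\tau,e^\tau)$, so $P=(x_1-w)$ and $\delta=2>r$. Thus $L_C$ is not adic. The same vector field on $\CC^n$ shows that Theorem \ref{thm-main} fails in every codimension greater than one.
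\end{expl}

\begin{thebibliography}{99}

\bibitem{AV} J.~C. Alexander and A.~Verjovsky, First integrals for singular holomorphic foliations with leaves of bounded volume, in {\em Holomorphic dynamics (Mexico, 1986)}, Lecture Notes in Math. 1345, Springer, 1988.

\bibitem{BCR} A.~Belotto da Silva, O.~Curmi and G.~Rond, A proof of A. Gabrielov's rank theorem, {\em J. \'Ec. polytech. Math.} 8 (2021), 1329--1396.

\bibitem{Bishop} E.~Bishop, Conditions for the analyticity of certain sets, {\em Michigan Math. J.} 11 (1964), 289--304.

\bibitem{Brunella} M.~Brunella, Some remarks on meromorphic first integrals, arXiv:1103.2629.

\bibitem{CS} C.~Camacho and P.~Sad, Invariant varieties through singularities of holomorphic vector fields, {\em Ann. of Math.} 115 (1982), 579--595.

\bibitem{CC} F.~Cano and D.~Cerveau, Desingularization of non-dicritical holomorphic foliations and existence of separatrices, {\em Acta Math.} 169 (1992), 1--103.

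\bibitem{CM} F.~Cano and J.-F. Mattei, Hypersurfaces int\'egrales des feuilletages holomorphes, {\em Ann. Inst. Fourier} 42 (1992), 49--72.

\bibitem{Chevalley} C.~Chevalley, On the theory of local rings, {\em Ann. of Math.} 44 (1943), 690--708.

\bibitem{Gabrielov} A.~M. Gabrielov, Formal relations between analytic functions, {\em Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973), 1056--1090.

\bibitem{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique I, {\em Publ. Math. IH\'ES} 4 (1960).

\bibitem{Jouanolou} J.-P. Jouanolou, {\em \'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{MR} J.~Martinet and J.-P. Ramis, Probl\`emes de modules pour des \'equations diff\'erentielles non lin\'eaires du premier ordre, {\em Publ. Math. IH\'ES} 55 (1982), 63--164.

\bibitem{MV} C.~E. Mart\'\i nez and A.~Verjovsky, Bounded leaf volumes and analytic quotients of singular holomorphic foliations, arXiv:2610.22920.

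\bibitem{MM} J.-F. Mattei and R.~Moussu, Holonomie et int\'egrales premi\`eres, {\em Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 469--523.

\bibitem{Miyaoka} Y.~Miyaoka, Deformations of a morphism along a foliation and applications, in {\em Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 245--268.

\bibitem{Osgood} W.~F. Osgood, On functions of several complex variables, {\em Trans. Amer. Math. Soc.} 17 (1916), 1--8.

\bibitem{Ribon} J.~Rib\'on, Stability of closed leaves holomorphic foliations via torsion behavior of groups of germs, arXiv:2609.16234.

\bibitem{Seidenberg} A.~Seidenberg, Reduction of singularities of the differential equation $A\,dy=B\,dx$, {\em Amer. J. Math.} 90 (1968), 248--269.

\bibitem{Suzuki} M.~Suzuki, Sur les int\'egrales premi\`eres de certains feuilletages analytiques complexes, in {\em Fonctions de plusieurs variables complexes III}, Lecture Notes in Math. 670, Springer, 1978.

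\bibitem{Yasuda} T.~Yasuda, Non-adic formal schemes, arXiv:0711.0434.

\end{thebibliography}

\end{document}
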